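\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf A criterion for Gaussian asymptotic profiles of the semilinear
damped wave equation with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider semilinear wave equations with a damping coefficient $b(t)$ which is
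only locally integrable. Let $\Gamma(t)=\int_0^t\int_s^\infty e^{-\int_s^r b}\,dr\,ds$,
and suppose that $\Gamma\to\infty$ and $b\ge K\Gamma'/\Gamma$ for a large constant $K$.
We prove small data global existence in every dimension, for nonlinearities ranging
from the Fujita power with a Dini factor to the energy-critical power.
A solution with nonzero limiting mass has a Gaussian profile if and only if
$(\sqrt\Gamma)'\to0$. For measurable $b\sim(1+t)^{-\beta}$ we obtain a convergence
rate and a correction term, and we show that the gain $(1-\beta)/(1+\beta)$ is optimal
whenever it is strictly the smallest of the competing exponents.
\end{abstract}

\section{Introduction}

This paper is concerned with real-valued solutions of the Cauchy problem
\begin{equation}\label{dw}
\begin{cases}
u_{tt}+b(t)u_t=\Delta u+c(t)\cdot\nabla u+d(t)u+N(u)+M(u,\nabla u,u_t),&t>0,\ x\in\R^n,\\
(u,u_t)(0,x)=\ep(u_0,u_1)(x),&x\in\R^n,
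\end{cases}
\end{equation}
where $\ep>0$ is small and the term $M$ occurs only for $n=1$. We ask for which
coefficients $b$ the solution is global and is asymptotic, after a change of time,
to a multiple of the heat kernel $\G(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$.
We impose no continuity, monotonicity or pointwise upper bound on $b$.

For $b=1$ the subject starts with the decay estimates of Matsumura \cite{Ma}.
Todorova and Yordanov \cite{TY} and Zhang \cite{Zh} identified the Fujita exponent
$p_F=1+2/n$ as the threshold for small data global existence when $N(u)=|u|^p$.
Gaussian profiles were obtained by Hayashi, Kaikina and Naumkin \cite{HKN} and,
for $n=1$ and by means of scaling variables, by Gallay and Raugel \cite{GR}.
Ebert, Girardi and Reissig \cite{EGR} found that for $N(u)=|u|^{p_F}\omega(|u|)$
the threshold is the Dini condition on $\omega$. The corresponding profile
for $n\le4$ is due to Tang and Duong \cite{TD}.

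For a regular effective damping, such as $b=(1+t)^{-\beta}$ with $-1\le\beta<1$, the
linear theory of Wirth \cite{Wi07} and Yamazaki \cite{Ya} shows that the relevant time is
\[
B(t)=\int_0^t\frac{ds}{b(s)}.
\]
Global existence for $p>p_F$ was proved for such coefficients by Nishihara \cite{Ni},
Lin, Nishihara and Zhai \cite{LNZ}, and D'Abbicco, Lucente and Reissig \cite{DLR};
energy-subcritical powers are already allowed in \cite{Ni}.
Our starting point is the theorem of Wakasugi \cite[Theorem 2.1]{Wa}. He assumed
\begin{equation}\label{old}
b(t)\sim(1+t)^{-\beta}\quad(-1\le\beta<1),\qquad |b'(t)|\le C(1+t)^{-1}b(t),
\end{equation}
polynomial decay of $c$ and $d$, and data in $H^{1,m}\times H^{0,m}$, with $m=1$ for
$n=1$ and $m>n/2+1$ for $n\ge2$. For $p>p_F$ and $(n-2)p\le n$ he proved
\begin{equation}\label{oldrate}
\|u(t)-\alpha^*\G(B(t))\|_{L^2}=O\big(B(t)^{-n/4-\lambda_W+\eta}\big)
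\quad\text{for every }\eta>0.
\end{equation}
Here $\lambda_W$ is the minimum of several explicit numbers. One of them is
$(1-\beta)/(1+\beta)$, which he expected to be optimal \cite[Remark 2.2]{Wa}.
Ikeda, Sobajima and Wakasugi \cite{ISW} extended the method to $b\in C^1$ with
$1/b\notin L^1$ and $|b'|/b^2=O(t^{-\gamma})$ for some $\gamma>0$. They treat
$N(u)=|u|^p$ and data in $H^{2,m}\times H^{1,m}$, with $m>n/2$ if $n\ge2$.

For less regular coefficients one uses the functions
\begin{equation}\label{gh}
g(t)=\int_t^\infty e^{-\int_t^sb}\,ds,\quad h(t)=\int_0^te^{-\int_s^tb}\,ds,\quad
\Gamma(t)=\int_0^tg\,ds,\quad H(t)=\int_0^th\,ds .
\end{equation}
The multiplier $g$ appears in the blow-up arguments of \cite{LNZ,ISW}.
Sobajima \cite{So23,So25} based on it an energy method for non-differentiable $b$,
with applications to global existence and to asymptotic profiles; see also \cite{So22}
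for higher order expansions in the linear case. As described in \cite{FS}, the
condition which replaces differentiability there is $b(t)g(t)\to1$.
Fujimura and Sobajima \cite{FS} recently used all four functions \eqref{gh} for the
one-dimensional $p$-system, with $b$ continuous, $b\sim(1+t)^{-\beta}$, $0\le\beta<1$,
and $bg-1=O(t^{\beta-1})$. The condition $bg\to1$ forces $\Gamma/B\to1$, and it fails for
every non-constant periodic $b$. The linear equation with periodic damping was treated
by Wirth \cite{Wi08}, using Floquet theory.

We replace these regularity conditions by the one-sided inequality
$b\ge K\Gamma'/\Gamma$. Under it we prove global existence for all $n\ge1$ and $m>n/2$,
from the Dini threshold up to and including the power $(n+2)/(n-2)$. Within this class
we give a necessary and sufficient condition for the Gaussian profile.
The time in the Gaussian is $\Gamma$, which need not be of the same order as $B$.
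If only the first half of \eqref{old} holds, we prove \eqref{oldrate} with $\Gamma$ in
place of $B$ and with $\eta=0$, up to a logarithm when two exponents coincide.
We also prove the optimality expected in \cite{Wa}, for the nonlinear problem,
whenever $(1-\beta)/(1+\beta)$ is strictly the smallest exponent.

We use the scaling of \cite{GR,Wa} with $\Gamma$ in place of $B$. The quantity
$u+gu_t$ and the use of $H$ in the profile are taken from \cite{So23,So25,FS}, and
$N(u)$ is handled through its potential energy as in \cite{TY}.
Three further steps are needed. First, $bg$ may be arbitrarily small, so the flux
term of the weighted energy cannot be absorbed by the dissipation. We cancel it
exactly with a Morawetz-type momentum multiplied by $g$. Second, we close the energy
estimate with a uniform bound for $\hat u$. This requires only that $g^2/\Gamma$ be
small, with no rate of decay. Third, the necessity of our criterion comes from a Sturm
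oscillation argument for $\hat u$.

Section 2 contains the assumptions and the results. They are proved in Section 3,
apart from two lemmas on the remainder terms, which are proved in Section 4.

We use the following notation. We write $f\sim f'$ if $C^{-1}f'\le f\le Cf'$.
Constants denoted by $C_0$ depend only on $n$ and $m$. Constants denoted by $C$ may
also depend on the coefficients and the nonlinearities. Both may change from line to line.
We put $\langle x\rangle=(1+|x|^2)^{1/2}$, $\|\cdot\|_q=\|\cdot\|_{L^q(\R^n)}$,
$\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and
\[
\|f\|_{H^{k,m}}=\sum_{|\alpha|\le k}\|\langle x\rangle^m\partial^\alpha f\|_2,\qquad
\cH=H^{1,m}\times H^{0,m},\qquad \cL=\partial_t^2+b\partial_t-\Delta .
\]
Relations involving $b,c,d$ or derivatives of absolutely continuous functions
are understood almost everywhere.

\section{Main results}

\noindent{\bf Assumptions}
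\begin{itemize}
\item[(i)] $m>n/2$ and $\|(u_0,u_1)\|_{\cH}\le1$.

\item[(ii)] $0<b\in L^1_\loc([0,\infty))$, $1/b\in L^\infty_\loc([0,\infty))$,
$g(0)<\infty$, $\Gamma(t)\to\infty$, and
\begin{equation}\label{eff}
b(t)\ge K\,\frac{\Gamma'(t)}{\Gamma(t)}\qquad\text{for large }t .
\end{equation}

\item[(iii)] $c$ and $d$ are measurable and
\[
\int_0^\infty\Big[g\Big(\frac{|c|}{\sqrt{1+\Gamma}}+|d|\Big)
+\frac{|c|^2+(1+\Gamma)d^2}{b}\Big]dt<\infty .
\]

\item[(iv)] There are $p>p_F$ with $(n-2)p\le n+2$, and a bounded nondecreasing
function $\omega\ge0$ with $\int_0^1\omega(r)\,dr/r<\infty$, such that for $u,\tilde u\in\R$
\begin{equation}\label{N}
|N(u)|\le\omega(|u|)|u|^{p_F}+C|u|^p,\qquad
|N(u)-N(\tilde u)|\le C(1+|u|+|\tilde u|)^{p-1}|u-\tilde u| .
\end{equation}

\item[(v)] Either $M=0$, or $n=1$ and the following conditions hold.
For some $p_1>3$ and $p_2,p_3>1$,
\[
|M(z)|\le C\big(|z_1|^{p_1}+|z_1|^{p_2}|z_2|+|z_1|^{p_3}|z_3|\big)\qquad(|z_1|\le1).
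\]
For every $L>0$ and $|z_1|,|\tilde z_1|\le L$,
\[
|M(z)-M(\tilde z)|\le C(L)\big[|z-\tilde z|
+|z_1-\tilde z_1|(|z_2|+|z_3|+|\tilde z_2|+|\tilde z_3|)\big].
\]
Finally, $\int_0^\infty b^{-1}(1+\Gamma)^{-1-2\sigma_0}dt<\infty$, where
$2\sigma_0=\min\{p_1-3,p_2-1,p_3-1\}$. This is automatic if $1/b\le Cg$.
\end{itemize}

\begin{remark}\label{rem_ex}
Suppose that $\Gamma\to\infty$ and $\Gamma'/\Gamma=o(b)$. Then \eqref{eff} holds for
every $K$, and Lemma \ref{lem_g} gives $g^2/\Gamma\to0$. This covers the following cases.
\begin{itemize}
\item[(a)] Every measurable $b\sim b_0$, where $0<b_0\in C^1$, $b_0'/b_0^2\to0$ and
$1/b_0\notin L^1$ (Lemma \ref{lem_b0}). The coefficients of \cite{Wa} and those of
\cite{ISW} quoted above are included.
\item[(b)] Every $b$ with $bg\to1$ and $\Gamma\to\infty$, because then
$(g^2)'=2g(bg-1)=o(g)$.
\item[(c)] Every $b\in L^1_\loc$ with $\inf b>0$ and $\Gamma\to\infty$, because then
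$g$ is bounded. In this case $\Gamma\to\infty$ is Smith's criterion \cite{Sm} for the
decay of the oscillator $y''+by'+y=0$.
\item[(d)] $b=\sin^2t+(1+t)^{-1/2}$. Here $g\sim1$ and $\Gamma\sim t$, whereas
$B\sim t^{5/4}$ for large $t$.
\end{itemize}
\end{remark}

By a \emph{solution} on $[0,T)$ we mean a function
$u\in C([0,T);H^1)\cap C^1([0,T);L^2)$ which has the given data and satisfies the
equation in the sense of distributions. For $n\ge3$ we also require
$u\in L^{q_*}((0,T')\times\R^n)$ for all $T'<T$, where $q_*=2(n+1)/(n-2)$.
This is automatic if $p\le n/(n-2)$; see Section \ref{sec_loc}.

\begin{theorem}\label{thm1}
There is $K=K(n,m)$ with the following property. Under Assumptions (i)--(v) there is
$\ep_0>0$ such that, for $0<\ep\le\ep_0$, problem \eqref{dw} has a unique global solution.
With $W=\langle x/\sqrt{1+\Gamma(t)}\rangle^m$, it satisfies
\begin{equation}\label{decay}
\|Wu(t)\|_2+(1+\Gamma(t))^{1/2}\|W(u_t,\nabla u)(t)\|_2\le C\ep(1+\Gamma(t))^{-n/4},
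\end{equation}
and $\alpha^*=\lim_{t\to\infty}\int u(t,x)\,dx$ exists. If $(n-2)p\le n$, then
$(u,u_t)\in C([0,\infty);\cH)$. Moreover:
\begin{itemize}
\item[(a)] If
\begin{equation}\label{crit}
\lim_{t\to\infty}\frac{g(t)^2}{\Gamma(t)}=0,\qquad\text{that is,}\qquad
\lim_{t\to\infty}\frac{d}{dt}\sqrt{\Gamma(t)}=0,
\end{equation}
then, for $\theta=\Gamma$ and every $q\in[1,2]$,
\begin{equation}\label{prof}
\lim_{t\to\infty}\Gamma(t)^{\frac n2(1-\frac1q)}\|u(t)-\alpha^*\G(\theta(t))\|_q=0 .
\end{equation}
\item[(b)] Conversely, if $\alpha^*\ne0$ and \eqref{prof} holds for some $q\in[1,2]$
and some positive function $\theta$, then \eqref{crit} holds.
\end{itemize}
\end{theorem}

\begin{remark}
(a) If $d=0$, then \eqref{alpha}, \eqref{NL1} and \eqref{Mest} below give
$\alpha^*=\ep\int(u_0+g(0)u_1)\,dx+o(\ep)$. So $\alpha^*\ne0$ for small $\ep$ when this
integral is not zero.

(b) Up to the value of $K$, the integrated form of \eqref{eff} is necessary for
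\eqref{decay}. Indeed, if $\cL u=\cL\tilde u=0$, then
$\int(u\tilde u_t-\tilde uu_t)\,dx$ is a constant multiple of $e^{-\int_0^tb}$.
Hence \eqref{decay} for the data $(\psi,0)$ and $(0,\psi)$, $\psi\neq0$, implies
$\int_0^tb\ge\frac{n+1}2\log(1+\Gamma(t))-C$. We do not determine the best $K$, and we do
not treat coefficients which vanish on intervals.

(c) For $b=k/(1+t)$ with $k>2K$, Assumption (ii) holds and $g^2/\Gamma\to2/(k-1)$.
Thus \eqref{crit} does not follow from the assumptions.

(d) The time $\Gamma$ cannot be replaced by $B$, even for smooth $b\sim1$.
Let $b$ be periodic and not constant. Then $g$ is periodic and not constant, and
$g'=bg-1$. Integrating over a period, we find $\int bg^2=\int g$, and so
$\int(1/b-g)=\int(g')^2/b>0$. Therefore $\lim\Gamma/B<1$.
\end{remark}

For the convergence rate we suppose that $\omega=0$ and that $b,c,d$ are measurable with
\begin{equation}\label{poly}
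b\sim(1+t)^{-\beta},\qquad |c|\le C(1+t)^{-\gamma},\qquad |d|\le C(1+t)^{-\nu},
\end{equation}
where $-1\le\beta<1$, $\gamma>(1+\beta)/2$ and $\nu>1+\beta$.
Put $\mu=(1-\beta)/(1+\beta)$ if $\beta>0$ and $\mu=1$ if $\beta\le0$, and
\[
\lambda_1=\min\Big\{\frac{\gamma}{1+\beta}-\frac12,\ \frac{\nu}{1+\beta}-1,\
\frac n2(p-p_F),\ \frac{p_1-3}2,\ \frac{p_2-1}2,\ \frac{p_3}2-\frac{\beta}{1+\beta}\Big\}.
\]
An entry is read as $+\infty$ if the corresponding term is absent from \eqref{dw}
or if it contains a vanishing denominator. Let
\begin{equation}\label{lam}
\sigma=\min\Big\{\lambda_1,2\mu,\frac34\Big\},\qquad
\lambda=\min\Big\{\frac12,\ \frac m2-\frac n4,\ \sigma\Big\}.
\end{equation}
We set $\kappa=0$ if exactly one of the three numbers defining $\lambda$ equals $\lambda$,
and $\kappa=3/2$ otherwise. The corrected profile is
\begin{equation}\label{U}
U(t)=\G(1+H(t))-\Xi(t)\Delta^2\G(1+H(t)),\qquad
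\Xi(t)=\int_0^t\!\!\int_0^re^{-\int_s^rb}\,h(s)^2\,ds\,dr .
\end{equation}

\begin{theorem}\label{thm2}
Assume (i), (iv) with $\omega=0$, (v) and \eqref{poly}. Then (ii) and (iii) hold,
and for $t\ge1$ the solution of Theorem \ref{thm1} satisfies
\begin{align}
\|u(t)-\alpha^*U(t)\|_2&\le C\ep\,\Gamma^{-n/4-\lambda}\log^\kappa(2+\Gamma),\label{second}\\
\|u(t)-\alpha^*\G(\Gamma(t))\|_2&\le C\ep\,\Gamma^{-n/4}
\big(\Gamma^{-\mu}+\Gamma^{-\lambda}\log^\kappa(2+\Gamma)\big).\label{first}
\end{align}
Under \eqref{old}, one may replace $\Gamma$ by $B$ in \eqref{first}.
If $\mu<\min\{1/2,\,m/2-n/4,\,\lambda_1\}$ and $\alpha^*\ne0$, then for large $t$
\begin{equation}\label{opt}
\inf_{\alpha\in\R,\ \theta>0,\ x_0\in\R^n}\|u(t)-\alpha\G(\theta,\cdot-x_0)\|_2
\sim\Gamma(t)^{-\frac n4-\frac{1-\beta}{1+\beta}},
\end{equation}
with constants depending on $u$.
\end{theorem}

\begin{remark}
The number $\min\{\mu,\lambda\}$ is the exponent $\lambda_W$ in \eqref{oldrate}.
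Thus Theorems \ref{thm1} and \ref{thm2} contain \cite[Theorem 2.1]{Wa}; for $n=1$,
take $N=0$ and let $M$ be the nonlinearity of that paper.
By \eqref{opt}, the gain $(1-\beta)/(1+\beta)$ cannot be improved even if the mass,
the variance and the centre of the Gaussian are chosen anew at each time.
\end{remark}

\section{Proof of the main theorems}

\subsection{Scaling variables}
Throughout we take $K\ge8(n+5)$. It will be enlarged, depending only on $n$ and $m$.
Since $g/b$ is locally bounded, we can fix $\tau_0\ge1$ such that
$\tau(t)=\tau_0+\Gamma(t)$ satisfies
\begin{equation}\label{btau}
\tau'=g,\qquad b\tau\ge Kg\qquad(t>0).
\end{equation}
For $j=0,1,\dots$ let $J_j=\{t\ge0:2^j\tau_0\le\tau(t)\le2^{j+1}\tau_0\}$, so that
$\int_{J_j}(g/\tau)\,dt=\log2$. We put
\[
a=m-\frac n2>0,\qquad\Psi=\tau+|x|^2,\qquad\rho=\Psi^m .
\]
For a function $\psi$ of $x$ we define, at time $t$,
\[
\psi^\sharp(y)=\tau^{n/2}\psi(\sqrt\tau\,y),\qquad
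\|\psi\|_\tau^2=\|\langle y\rangle^m\psi^\sharp\|_2^2=\tau^{-a}\int\rho|\psi|^2dx .
\]
Then $\widehat{\psi^\sharp}(\zeta)=\hat\psi(\zeta/\sqrt\tau)$ and
$\|\hat\psi\|_\infty\le\|\psi\|_1\le C_0\|\psi\|_\tau$.
The rescaled solution is $v=u^\sharp$, and we measure $u$ by
\[
X(t)^2=\|u\|_\tau^2+\tau\|\nabla u\|_\tau^2+\tau\|u_t\|_\tau^2 .
\]
Thus $\|v\|_{H^{1,m}}\le C_0X$, and \eqref{decay} is equivalent to $X\le C\ep$.
We write the equation as
\[
\cL u=R,\qquad R=N(u)+F,\qquad F=c\cdot\nabla u+du+M(u,\nabla u,u_t).
\]

\subsection{Preliminary lemmas}
The functions $g,h,\Xi'$ are locally absolutely continuous, and their definitions give
\begin{equation}\label{ode}
g'=bg-1,\qquad h'=1-bh,\qquad \Xi''+b\Xi'=h^2,\qquad \Gamma-H=gh .
\end{equation}
The last identity, also used in \cite{FS}, follows from $(gh)'=g-h$ and $h(0)=0$.

\begin{lemma}\label{lem_g}
We have $g^2\le2\tau/K$ on $[0,\infty)$. Moreover, every $\phi\in C^1([0,\infty))$ satisfies
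\begin{equation}\label{relax}
\tau(t)|\phi(t)|\le\tau_0|\phi(0)|+2\sup_{s\le t}\tau(s)\,|(\phi+g\phi')(s)| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $g^2>2\tau/K$ at some time. As long as this holds,
$g'\ge Kg^2/\tau-1\ge Kg^2/(2\tau)$. So $g\tau^{-K/2}$ is nondecreasing, and hence so is
$g\tau^{-1/2}$. The inequality therefore persists for all later times, and
$\tau'\ge C^{-1}\tau^{K/2}$. This is impossible, since $K>2$ and $\tau$ is finite.

Next let $\vartheta(s)=\int_s^tdr/g(r)$. Then
\[
\phi(t)=e^{-\vartheta(0)}\phi(0)+\int_0^te^{-\vartheta(s)}(\phi+g\phi')(s)\frac{ds}{g(s)} .
\]
From $1/g\ge2g/\tau$ we get $e^{-\vartheta(s)/2}\le\tau(s)/\tau(t)$.
Since $\int_0^te^{-\vartheta/2}ds/g\le2$, we obtain \eqref{relax}.
\end{proof}

The next lemma does not use Assumption (ii).

\begin{lemma}\label{lem_b0}
Let $b\sim b_0$ be measurable, where $0<b_0\in C^1([0,\infty))$, $b_0'/b_0^2\to0$ and
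$1/b_0\notin L^1$. Then $g\sim1/b$, $h\le Cg$ and $\Xi'\le Cg^3$ for $t\ge0$, and
$\Xi'\sim g^3$ for $t\ge2$. Furthermore, $\Gamma\to\infty$ and $\Gamma'/\Gamma=o(b)$.
\end{lemma}

\begin{proof}
Let $k_1b_0\le b\le k_2b_0$. Since $(1/b_0)'\to0$, we have $\int_0^\infty b_0=\infty$.
Since $|(\log b_0)'|\le k_1b_0/4$ for large times,
\[
C^{-1}e^{-k_1\vartheta/4}\le\frac{b_0(t)}{b_0(s)}\le Ce^{k_1\vartheta/4},\qquad
\vartheta=\Big|\int_s^tb_0\Big|,\qquad s,t\ge0 .
\]
In the integrals defining $g$, $h$ and $\Xi'$ we take $\vartheta$ as the variable of
integration. The exponential factor lies between $e^{-k_2\vartheta}$ and
$e^{-k_1\vartheta}$. This gives $g\sim1/b_0$, $h\le C/b_0$ and $\Xi'\le C/b_0^3$.
Keeping only $\vartheta\le\int_0^1b_0$ gives $h\ge C^{-1}/b_0$ for $t\ge1$.
Keeping only $\vartheta\le\int_1^2b_0$ then gives $\Xi'\ge C^{-1}/b_0^3$ for $t\ge2$.
Finally, $\Gamma\sim\int_0^tds/b_0\to\infty$ and $(b_0^{-2})'=o(1/b_0)$.
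Hence $g/b\sim b_0^{-2}=o(\Gamma)$.
\end{proof}

\subsection{Local existence of solutions}\label{sec_loc}
We call $N$ \emph{tame} if the second inequality of \eqref{N} also holds with $p$
replaced by some $\tilde p\ge1$ such that $(n-2)\tilde p\le n$.
This is always the case for $n\le2$. Note that $c,d\in L^1_\loc([0,\infty))$ by (iii).

\begin{proposition}\label{prop_loc}
If $N$ is tame, then \eqref{dw} has a unique maximal solution. It satisfies
$(u,u_t)\in C([0,T);\cH)$, and its norm in $\cH$ is unbounded if $T<\infty$.
\end{proposition}

\begin{proof}
The free wave equation defines a strongly continuous group on $\cH$, because
conjugation by $\langle x\rangle^m$ changes its generator on $H^1\times L^2$ by a
bounded operator (cf.\ \cite[Section 3.3]{Wa}). We have $H^1\subset L^{2\tilde p}$, and
$H^1\subset L^\infty$ if $n=1$. So $(u,u_t)\mapsto R-bu_t$ is Lipschitz from bounded
subsets of $\cH$ to $H^{0,m}$, with a constant $C(1+b+|c|+|d|)\in L^1_\loc$.
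The contraction principle for Duhamel's formula gives existence and the continuation
criterion. The same Lipschitz bound with $m=0$ gives uniqueness.
The condition $u\in L^{q_*}$ is checked after \eqref{emb} below.
\end{proof}

For larger powers we use the standard device of estimating differences at the level of
$H^{1/2}$ (cf.\ \cite{LS}). Let $n\ge3$, $q_0=2(n+1)/(n-1)$, $I=[t_1,t_2]$, and
\[
|w(t)|_{1/2}=\|(w,w_t)(t)\|_{H^{1/2}\times H^{-1/2}},\qquad
\|w\|_{\cY(I)}=\|w\|_{L^{q_0}(I\times\R^n)}+\sup_I|w(t)|_{1/2}.
\]
Strichartz's estimate \cite{St}, together with its dual and Duhamel's formula, states that
a solution of $w_{tt}-\Delta w+w=F_1+F_2$ satisfies
\begin{equation}\label{str}
\|w\|_{\cY(I)}\le C_0\big(|w(t_1)|_{1/2}+\|F_1\|_{L^{q_0'}(I\times\R^n)}
+\|F_2\|_{L^1(I;H^{-1/2})}\big).
\end{equation}
Let $D_yw=w(\cdot+y)-w$. We shall use
\begin{gather}
\|(w,w_t)(t)\|_{H^1\times L^2}^2\sim|w(t)|_{1/2}^2
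+\int|D_yw(t)|_{1/2}^2\frac{dy}{|y|^{n+1}},\label{diff}\\
\|w\|_{L^{q_*}(I\times\R^n)}^2\le C_0\int\|D_yw\|_{\cY(I)}^2\frac{dy}{|y|^{n+1}}.\label{emb}
\end{gather}
The first follows from Plancherel's theorem. For the second, let $1/r=1/q_*+1/(2n)$.
Interpolation between $L^{q_0}_tL^{q_0}_x$ and $L^\infty_tL_x^{2n/(n-1)}$ shows that the
norm of $\cY(I)$ controls that of $L^{q_*}_tL^r_x$. The embedding
$\dot B^{1/2}_{r,2}\subset L^{q_*}$ (see \cite[Chapter 6]{BL}) reads
$\|\psi\|_{q_*}^2\le C_0\int\|D_y\psi\|_r^2|y|^{-n-1}dy$ for $\psi\in L^2$.
Minkowski's inequality now gives \eqref{emb}.

By \eqref{str} for $D_yw$ with $F_1=0$, and by \eqref{emb}, every
$w\in C(I;H^1)\cap C^1(I;L^2)$ with $w_{tt}-\Delta w\in L^1(I;L^2)$ belongs to
$L^{q_*}(I\times\R^n)$. This applies whenever $N$ is tame.

\begin{lemma}\label{lem_stab}
Let $n\ge3$. There is $\eta_0>0$, depending only on $n$, $p$ and the constant in \eqref{N},
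with the following property. Suppose that $\int_I(1+b+|c|+|d|)\,dt\le\eta_0$.
Let $u$ solve the equation in \eqref{dw} on $I$, and let $\tilde u$ solve it with an
additional force $S$. If both have norm at most $\eta_0$ in $L^{q_*}(I\times\R^n)$, then
\[
\|u-\tilde u\|_{\cY(I)}\le C_0\big(|(u-\tilde u)(t_1)|_{1/2}+\|S\|_{L^{q_0'}(I\times\R^n)}\big).
\]
\end{lemma}

\begin{proof}
The difference $w=u-\tilde u$ has finite norm in $\cY(I)$, since $H^1\subset L^{q_0}$.
By \eqref{N}, $N(u)-N(\tilde u)$ is a sum of two terms bounded by
$C(|u|+|\tilde u|)^{4/(n-2)}|w|$ and $C|w|$. In \eqref{str} we put the first term and
$-S$ into $F_1$, and all other terms into $F_2$. Since
$\frac1{q_0'}=\frac1{q_0}+\frac{4}{(n-2)q_*}$, the terms containing $w$ contribute at most
$C(\eta_0^{4/(n-2)}+\eta_0)\|w\|_{\cY(I)}$. They are absorbed for small $\eta_0$.
\end{proof}

Applied on short intervals, the lemma proves uniqueness for every $N$ satisfying (iv).

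\subsection{From the a priori estimate to global existence}

\begin{proposition}\label{prop_ap}
Let $K=K(n,m)$ be large and let $N$ be tame. There are $\ep_1,C_*>0$ such that,
for $\ep\le\ep_1$, the maximal solution satisfies
\begin{equation}\label{ap}
\sup_{t<T}X(t)\le C_*\ep,\qquad
\sup_j\int_{J_j\cap[0,T)}\tau b\|u_t\|_\tau^2\,dt\le C_*\ep^2 .
\end{equation}
The constants depend on $N$ only through $p$, $\omega$ and the constant in \eqref{N}.
\end{proposition}

\begin{proof}[Proof of global existence and of \eqref{decay}]
For tame $N$ these follow from Propositions \ref{prop_loc} and \ref{prop_ap}.
Otherwise $n\ge3$, and we put $N_k(u)=N(\max\{-k,\min\{u,k\}\})$ for $k\ge1$.
Each $N_k$ is globally Lipschitz, hence tame, and satisfies \eqref{N} uniformly in $k$.
The corresponding solutions $u^k$ are global and satisfy \eqref{ap}.
In particular, $\|(u^k,u^k_t)(t)\|_{H^1\times L^2}\le C\ep$ for all $t$.

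Divide $[0,\infty)$ into consecutive intervals $I=[t_1,t_2]$ with
$\int_I(1+b+|c|+|d|)\,dt=\eta_0$. Suppose that $t\in I$ and
$\|u^k\|_{L^{q_*}([t_1,t]\times\R^n)}\le\eta_0$. The equation is invariant under
translations in $x$, so Lemma \ref{lem_stab} gives
\begin{equation}\label{transl}
\|D_yu^k\|_{\cY([t_1,t])}\le C_0|D_yu^k(t_1)|_{1/2}.
\end{equation}
By \eqref{diff} and \eqref{emb}, the $L^{q_*}$ norm is then at most $C\ep\le\eta_0/2$,
for $\ep$ small independently of $k$ and $I$. By continuity in $t$, this bound and
\eqref{transl} hold on all of $I$.

For $l>k$, the function $u^l$ solves the equation of $u^k$ with the force
$S=N_l(u^l)-N_k(u^l)$, and
\[
|S|\le C|u^l|^{\frac{n+2}{n-2}}\mathbf 1_{\{|u^l|>k\}}
\le Ck^{-\frac1{n-2}}|u^l|^{\frac{n+3}{n-2}},\qquad \frac{n+3}{n-2}\,q_0'=q_* .
\]
By Lemma \ref{lem_stab}, $(u^k)$ converges in $\cY([0,T])$ for every $T$.
The limit $u$ inherits the bounds on $X$ and on the $L^{q_*}$ norms.
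Since $q_*>p$, we have $N_k(u^k)\to N(u)$ in $L^1_\loc$, so $u$ satisfies the equation.
Finally, $(u,u_t)$ is continuous in $H^{1/2}\times H^{-1/2}$, and \eqref{transl} gives
$|D_yu(t)|_{1/2}\le C(T)|D_yu(0)|_{1/2}$ for $t\le T$.
Dominated convergence in \eqref{diff} shows that $(u,u_t)$ is continuous in $H^1\times L^2$.
\end{proof}

\subsection{Energy estimates}
Write $|\partial u|^2=u_t^2+|\nabla u|^2$. For a constant $\delta>0$ we define
\begin{gather*}
P=\int u_t\nabla\rho\cdot\nabla u\,dx,\qquad
E_0=\int\rho|\partial u|^2dx-2gP,\qquad E_1=\int\rho(u^2+2guu_t)\,dx,\\
E=\tau^{-a}(\delta\tau E_0+E_1),\qquad
\cT u=\delta\tau(\rho u_t-g\nabla\rho\cdot\nabla u)+g\rho u .
\end{gather*}

\begin{lemma}\label{lem_en}
There is $\delta=\delta(n,m)\in(0,1]$ such that the following holds for large $K=K(n,m)$.
If $(u,u_t)\in C([0,T);\cH)$ and $\cL u=R\in L^1_\loc([0,T);H^{0,m})$, then
$C_0^{-1}X^2\le E\le C_0X^2$ and
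\begin{equation}\label{en}
E'+\frac a2\frac g\tau E+\delta\tau b\|u_t\|_\tau^2
\le C_0\frac g\tau\|\hat u\|_\infty^2+2\tau^{-a}\int R\,\cT u\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $g^2\le\tau\le\Psi$, we have
\begin{equation}\label{rho}
\rho_t=mg\Psi^{m-1},\qquad|\nabla\rho|\le2m\tau^{-1/2}\rho,\qquad
|\nabla^2\rho|+|\nabla\rho_t|\le C_0\Psi^{m-1}\le C_0\rho/\tau .
\end{equation}
By Lemma \ref{lem_g}, if $K\ge32m^2$ and $\delta K\ge16$, then
\[
2g|P|\le\frac12\int\rho|\partial u|^2dx,\qquad
2g|uu_t|\le\frac12u^2+\frac\delta4\tau u_t^2 .
\]
This proves the equivalence of $E$ and $X^2$.

The three identities below follow by integration by parts when the data and $R$ are
smooth and compactly supported. Their integrated forms extend to the general case,
because the solution of the linear problem depends continuously in $C([0,T'];\cH)$ on
the data in $\cH$ and on $R\in L^1(0,T';H^{0,m})$. They are
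\begin{align*}
\frac d{dt}\int\rho|\partial u|^2
&=-2b\int\rho u_t^2+\int\rho_t|\partial u|^2-2P+2\int\rho u_tR,\\
P'+bP&=\int\Big[u_t\nabla\rho_t\cdot\nabla u+\frac{\Delta\rho}2(|\nabla u|^2-u_t^2)
-\nabla^2\rho(\nabla u,\nabla u)\Big]+\int R\,\nabla\rho\cdot\nabla u,\\
E_1'&=2g\int\rho(u_t^2-|\nabla u|^2)+g\int u^2\Delta\rho+\int\rho_t(u^2+2guu_t)
+2g\int\rho uR ,
\end{align*}
where we used $g'=bg-1$ in the last one. The same relation gives $(gP)'=-P+g(P'+bP)$.
Hence the flux $-2P$ cancels in $E_0'$, and \eqref{rho} yields
\begin{align*}
E_0'&\le-2b\int\rho u_t^2+C_0\frac g\tau\int\rho|\partial u|^2
+2\int R(\rho u_t-g\nabla\rho\cdot\nabla u),\\
E_1'&\le(m+2)g\int\rho u_t^2-2g\int\rho|\nabla u|^2+C_0g\int\Psi^{m-1}u^2+2g\int\rho uR .
\end{align*}
In $(\delta\tau E_0)'=\delta gE_0+\delta\tau E_0'$, the positive terms without $R$ are
at most $C_0\delta g\int\rho|\partial u|^2$. We fix $\delta\le1$ with $C_0\delta\le1$,
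and require $\delta K\ge m+3$. Then \eqref{btau} gives
\[
(\delta\tau E_0+E_1)'+\delta\tau b\int\rho u_t^2\le C_0g\int\Psi^{m-1}u^2+2\int R\,\cT u ,
\]
that is,
\[
E'+a\frac g\tau E+\delta\tau b\|u_t\|_\tau^2
\le C_0\frac g\tau\int\langle y\rangle^{2m-2}v^2dy+2\tau^{-a}\int R\,\cT u\,dx .
\]
Splitting first the $y$-space and then the frequency space at a large radius, we have,
for every $\eta>0$,
\[
\int\langle y\rangle^{2m-2}v^2dy\le\eta\|\langle y\rangle^mv\|_2^2+C(\eta,m)\|v\|_2^2
\le\eta X^2+C(\eta,n,m)\|\hat v\|_\infty^2 .
\]
Since $\|\hat v\|_\infty=\|\hat u\|_\infty$, a small $\eta=\eta(n,m)$ gives \eqref{en}.
\end{proof}

\subsection{Estimate of the Fourier transform}

\begin{lemma}\label{lem_F}
Let $u\in C^1([0,T);L^1)$ and $\cL u=R\in L^1_\loc([0,T);L^1)$. Then $z=u+gu_t$ satisfies
\begin{equation}\label{duh}
\hat z(t,\xi)=e^{-\Gamma(t)|\xi|^2}\hat z(0,\xi)
+\int_0^te^{-(\Gamma(t)-\Gamma(s))|\xi|^2}g(s)\big(\hat R+|\xi|^2g\hat u_t\big)(s,\xi)\,ds ,
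\end{equation}
and
\begin{equation}\label{Finf}
\|\hat u(t)\|_\infty\le C_0X(0)+C_0K^{-1/2}\sup_{s\le t}X(s)+\int_0^tg\|R\|_1\,ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ode}, $z_t=g(u_{tt}+bu_t)=g\Delta z-g^2\Delta u_t+gR$, which gives \eqref{duh}.
For \eqref{Finf} we use $\hat u=\hat z-g\hat u_t$, the inequality
$\int_0^tg|\xi|^2e^{-(\Gamma(t)-\Gamma(s))|\xi|^2}ds\le1$, and
\begin{equation}\label{gut}
g\|u_t\|_1\le C_0\,g\tau^{-1/2}X\le C_0K^{-1/2}X . \qedhere
\end{equation}
\end{proof}

\subsection{Proof of Proposition \ref{prop_ap}}
Let $\cN(u)=\int_0^uN(r)\,dr$ and $V=2\delta\tau^{1-a}\int\rho\,\cN(u)\,dx$.
The following lemma is proved in Section 4.

\begin{lemma}\label{lem_R1}
There is a function $0\le\Lambda\in L^1(0,\infty)$ such that, while $X\le1$,
\begin{equation}\label{R1}
g\|R\|_1\le\Lambda X,\qquad|V|\le CX^{2+2/n},
\end{equation}
and, if $N$ is tame,
\begin{equation}\label{R2}
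2\tau^{-a}\int R\,\cT u\,dx\le V'+\frac\delta2\tau b\|u_t\|_\tau^2
+C\frac g\tau X^{2+2/n}+\Lambda X^2 .
\end{equation}
Here $\Lambda$ and $C$ depend on $N$ only through $p$, $\omega$ and the constant in \eqref{N}.
\end{lemma}

Put $Y(t)=\sup_{s\le t}X(s)$. While $Y\le1$, Lemmas \ref{lem_en} and \ref{lem_R1} give
\begin{equation}\label{EV}
(E-V)'+\frac a2\frac g\tau(E-V)+\frac\delta2\tau b\|u_t\|_\tau^2
\le\frac g\tau\big(C_0\|\hat u\|_\infty^2+CX^{2+2/n}\big)+\Lambda X^2 .
\end{equation}
We multiply by $\tau^{a/2}$ and integrate. Using \eqref{Finf}, \eqref{R1} and
$(\int_0^t\Lambda Y)^2\le\|\Lambda\|_{L^1}\int_0^t\Lambda Y^2$, we find
\[
Y(t)^2\le CX(0)^2+\frac{C_0}KY(t)^2+CY(t)^{2+2/n}+C\int_0^t\Lambda Y^2ds .
\]
We now fix $K=K(n,m)$ so that also $C_0/K\le1/4$, and choose $Y_0\in(0,1]$ with
$CY_0^{2/n}\le1/4$. While $Y\le Y_0$, Gronwall's inequality gives $Y\le CX(0)\le C_*\ep$.
If $C_*\ep<Y_0$, this bound holds on $[0,T)$ by continuity.
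Integrating \eqref{EV} over $J_j\cap[0,T)$ then gives the second estimate of \eqref{ap},
after enlarging $C_*$. \qed

\subsection{Proof of Theorem \ref{thm1}: asymptotic behavior}
The pair $(u,u_t)$ is continuous in $L^2\times L^2$ and locally bounded in $\cH$, so
$u\in C^1([0,\infty);L^1)$. Also $\int_0^\infty g\|R\|_1dt\le C\ep$ by \eqref{R1}.
By \eqref{duh}, $\hat z(t,0)$ converges to
\begin{equation}\label{alpha}
\alpha^*=\ep\int(u_0+g(0)u_1)\,dx+\int_0^\infty g\int R\,dx\,dt,\qquad|\alpha^*|\le C\ep .
\end{equation}
Applying \eqref{relax} to $\phi=\hat u(\cdot,0)-\alpha^*$, we get $\int u\,dx\to\alpha^*$.
We also note that $\{v(t)\}_{t\ge0}$ is bounded in $H^{1,m}$, and is therefore relatively
compact in $L^1\cap L^2$.

\medskip\noindent\emph{Proof of (a).}
By \eqref{crit} and \eqref{gut}, $g\|u_t\|_1\to0$.
Fix $\zeta$ and put $\xi=\zeta/\sqrt{\tau(t)}$ in \eqref{duh}.
The term containing $\hat u_t$ is at most
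$|\zeta|^2\tau(t)^{-1}\int_0^tg\cdot g\|u_t\|_1\,ds$, which tends to zero.
The other terms tend to $\alpha^*e^{-|\zeta|^2}$ by dominated convergence.
Hence $\hat v(t,\zeta)\to\alpha^*e^{-|\zeta|^2}$, and by compactness
$v(t)\to\alpha^*\G(1)$ in $L^1\cap L^2$. Since $\Gamma/\tau\to1$, this is \eqref{prof}.

\medskip\noindent\emph{Proof of (b).}
The hypothesis says that $\|v(t)-\alpha^*\G(\theta/\tau)\|_q\to0$.
Every sequence of times tending to infinity has a subsequence along which
$v\to v_\infty$ in $L^1\cap L^2$ and $\theta/\tau\to\vartheta\in[0,\infty]$.
Here $\int v_\infty=\alpha^*\ne0$. If $\vartheta=\infty$ we would have $v_\infty=0$, and
if $\vartheta=0$ then $v_\infty$ would be a Dirac mass. So
$v_\infty=\alpha^*\G(\vartheta)$ with $0<\vartheta<\infty$. It follows that
\begin{equation}\label{pos}
\liminf_{t\to\infty}\ \min_{\sqrt{\tau(t)}|\xi|\le L}\frac{\re\hat u(t,\xi)}{\alpha^*}>0
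\qquad\text{for every }L>0 .
\end{equation}

Suppose that \eqref{crit} fails. Then there are $\eta>0$ and $t_j\to\infty$ such that
$g(t_j)\ge2\ell_j$, where $\ell_j=\eta\sqrt{\tau(t_j)}$. Let $I_j=[t_j,t_j+\ell_j]$.
Since $g'\ge-1$ and $(\sqrt\tau)'\le1$, we have
\[
\ell_j\le g\le\sqrt\tau\le(1+1/\eta)\ell_j\qquad\text{on }I_j .
\]
As $b=(g'+1)/g$, the function $\varpi(t)=\exp\int_{t_j}^tb$ satisfies
$1\le\varpi\le C_1:=e(1+1/\eta)$ on $I_j$.

Fix $L$ with $L^2>C_1\pi^2$, choose $\xi_j$ with $|\xi_j|=L/\ell_j$, and put
$\phi=\re\hat u(\cdot,\xi_j)/\alpha^*$. By \eqref{pos}, $\phi$ has a positive lower bound
on $I_j$ which is independent of $j$ for large $j$. Moreover,
\[
(\varpi\phi')'+|\xi_j|^2\varpi\phi=\varpi\re\hat R(\cdot,\xi_j)/\alpha^* .
\]
Let $\psi=\sin(\pi(t-t_j)/\ell_j)$. We multiply by $2\ell_j\psi^2/\phi$ and integrate by
parts over $I_j$. Picone's inequality $\phi'(\psi^2/\phi)'\le(\psi')^2$ gives
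\[
L^2\le2\ell_j|\xi_j|^2\int_{I_j}\varpi\psi^2
\le2\ell_j\int_{I_j}\varpi(\psi')^2+C_2\ell_j\int_{I_j}\|R\|_1
\le C_1\pi^2+C_2\int_{t_j}^\infty g\|R\|_1\,dt ,
\]
with $C_2$ independent of $j$. Letting $j\to\infty$ contradicts the choice of $L$. \qed

\subsection{Proof of Theorem \ref{thm2}}
By Lemma \ref{lem_b0}, Assumption (ii) holds and $g\sim1/b\sim(1+t)^\beta$.
Thus $\tau\sim(1+t)^{1+\beta}$ if $\beta>-1$, and $\tau\sim\log(e+t)$ if $\beta=-1$.
In both cases $g^2\le C\tau^{1-\mu}$. With \eqref{ode} and \eqref{poly} we obtain
\begin{equation}\label{sizes}
\begin{gathered}
h\le Cg,\qquad\Xi'\le Cg\tau^{1-\mu},\qquad\Xi\le C\tau^{2-\mu},\\
0\le\Gamma-H\le C\tau^{1-\mu},\qquad1+H\sim\tau,\qquad
\sqrt\tau\,|c|+\tau|d|\le C\tau^{-\sigma}.
\end{gathered}
\end{equation}
The last inequality and $1/b\sim g$ imply Assumption (iii).

Since $N(u)$ need not belong to $L^2$, we measure a force $S$ at time $t$ by
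\[
[S]=\tau\|\langle y\rangle^mS^\sharp\|_{H^{-1}}\le\tau\|S\|_\tau .
\]
We put $\Theta(t)=\tau^{-\lambda}\log^\kappa(e\tau)$, with $\sigma,\lambda,\kappa$ as in Section 2.

\begin{lemma}\label{lem_lin}
Let $f\in C^1([0,\infty);L^1\cap L^2)$ and $\cL f=S\in L^1_\loc([0,\infty);L^1)$. Suppose that
\[
\|(f,f_t)(0)\|_\cH\le A,\qquad\lim_{t\to\infty}\int(f+gf_t)\,dx=0,\qquad
\int_{J_j}[S]^2\frac g\tau\,dt\le A^22^{-2\sigma j}\quad(j\ge0).
\]
Then $\|f(t)\|_2\le CA\,\tau(t)^{-n/4}\Theta(t)$.
\end{lemma}

\begin{proof}
Let $L^2=n+5$. We first prove that
\begin{equation}\label{low}
|\hat f(t,\xi)|\le CA\,\Theta(t)\qquad\text{if }\tau(t)|\xi|^2\le L^2 .
\end{equation}
By duality,
\[
\tau|\hat S(0)|\le C[S],\qquad
\tau|\hat S(\xi)-\hat S(0)|\le\Phi(\sqrt\tau\,\xi)[S],\qquad
\Phi(\zeta):=\|(e^{-iy\cdot\zeta}-1)\langle y\rangle^{-m}\|_{H^1}.
\]
Similarly, the Fourier transforms of $f(0)$ and $f_t(0)$ differ from their values at the
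origin by at most $CA\Phi(\xi)$. Splitting the integral at $|y|=1/|\zeta|$ gives
\[
\Phi(\zeta)\le C|\zeta|^{2\lambda_*}\log^\iota(eL/|\zeta|)\quad(|\zeta|\le L),\qquad
\lambda_*=\min\Big\{\frac12,\frac m2-\frac n4\Big\},
\]
where $\iota=1/2$ if $m=n/2+1$ and $\iota=0$ otherwise.

At the origin we have $(\hat f+g\hat f_t)(t,0)=-\int_t^\infty g\hat S(s,0)\,ds$.
By the Schwarz inequality on each $J_j$, this is at most $CA\tau^{-\sigma}$ in modulus.
Hence $|\hat f(t,0)|\le CA\tau^{-\sigma}$ by \eqref{relax}.

Now fix $t\in J_i$ and $\xi$ as in \eqref{low}, and let $t'\le t$.
Put $g(s,t')=\int_s^{t'}e^{-\int_s^rb}\,dr\in[0,g(s)]$. Integrating the equation twice gives
\[
\hat f(t',\xi)=\hat f(0,\xi)+g(0,t')\hat f_t(0,\xi)
+\int_0^{t'}g(s,t')\big(\hat S-|\xi|^2\hat f\big)(s,\xi)\,ds .
\]
We subtract the same formula at $\xi=0$. The data and $S$ then contribute at most
\[
CA\sum_{j=0}^i2^{-\sigma j}\,2^{-\lambda_*(i-j)}(1+i-j)^\iota\le CA\,\Theta(t).
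\]
Therefore
\[
|\hat f(t',\xi)|\le CA\big(\tau(t')^{-\sigma}+\Theta(t)\big)
+\frac{L^2}{\tau(t)}\int_0^{t'}g|\hat f(s,\xi)|\,ds .
\]
Since $\int_0^tg\le\tau(t)$ and $\int_0^tg\tau^{-\sigma}\le4\tau(t)^{1-\sigma}$,
Gronwall's inequality yields \eqref{low}.

For the other frequencies we use Fourier splitting in the manner of Schonbek \cite{Sc}.
Let $k=n/2+2$ and $\delta_1=1/L^2=1/(2k+1)$. Fix $\xi$ and put $\phi=\hat f(\cdot,\xi)$ and
\[
Q_0=|\phi|^2+\delta_1\tau(|\phi'|^2+|\xi|^2|\phi|^2),\qquad
Q=Q_0+2g\re(\phi\overline{\phi'}) .
\]
Since $\delta_1K\ge8$, we have $g^2\le\delta_1\tau/4$ and $\delta_1\tau b\ge3g$.
In particular $Q_0/2\le Q\le3Q_0/2$. The equation and \eqref{ode} give
\[
Q'=\big((2+\delta_1)g-2\delta_1\tau b\big)|\phi'|^2-(2-\delta_1)g|\xi|^2|\phi|^2
+2\re\big(\overline{\hat S}\,(g\phi+\delta_1\tau\phi')\big).
\]
The last term is at most
$\frac g\tau|\phi|^2+\delta_1\tau b|\phi'|^2+\tau(g+1/b)|\hat S|^2$.
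As $(1+3k/2)\delta_1\le1$ and $1/b\le Cg$, it follows that
\[
Q'+k\frac g\tau Q\le\frac g\tau\big(L^2-\tau|\xi|^2\big)|\phi|^2+Cg\tau|\hat S|^2 .
\]
Since $\tau$ is increasing, $\tilde Q=Q/(1+\tau|\xi|^2)\ge\delta_1|\phi|^2/2$ satisfies
\[
(\tau^k\tilde Q)'\le C\tau^k\frac g\tau
\Big(\mathbf 1_{\{\tau|\xi|^2\le L^2\}}|\phi|^2+\frac{\tau^2|\hat S|^2}{1+\tau|\xi|^2}\Big).
\]
The integral in $\xi$ of the bracket is at most $C\tau^{-n/2}(A^2\Theta^2+[S]^2)$.
This follows from \eqref{low} and the boundedness of multiplication by
$\langle y\rangle^{-m}$ on $H^{-1}$. Integrating in $t$ and then in $\xi$, and recalling
that $\lambda\le\sigma<1$, we conclude that
\[
\tau^{n/2+2}\|f(t)\|_2^2\le CA^2+C\int_0^t\tau^2\big(A^2\Theta^2+[S]^2\big)\frac g\tau\,ds
\le CA^2\tau^2\Theta^2 . \qedhere
\]
\end{proof}

The next lemma is proved in Section 4.

\begin{lemma}\label{lem_R2}
Under the assumptions of Theorem \ref{thm2}, $S=R-\alpha^*\cL U$ satisfies
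$\int_{J_j}[S]^2(g/\tau)\,dt\le C\ep^22^{-2\sigma j}$ for all $j\ge0$.
\end{lemma}

Since $\int U\,dx=1$, the function $f=u-\alpha^*U$ satisfies
$\int(f+gf_t)\,dx=\hat z(t,0)-\alpha^*\to0$.
Lemmas \ref{lem_lin} and \ref{lem_R2}, with $A=C\ep$, give \eqref{second}.

For $\theta_1,\theta_2\sim\tau$ we have
$\|\G(\theta_1)-\G(\theta_2)\|_2\le C\tau^{-n/4-1}|\theta_1-\theta_2|$ and
$\|\Delta^2\G(\theta_1)\|_2\le C\tau^{-n/4-2}$.
So \eqref{first} follows from \eqref{second} and \eqref{sizes}. Under \eqref{old},
\[
\Gamma-B=\int_0^t\frac{g'}b\,ds=\Big[\frac gb\Big]_0^t+\int_0^t\frac{gb'}{b^2}\,ds,\qquad
\Big|\frac{gb'}{b^2}\Big|\le C(1+s)^{2\beta-1}.
\]
Hence $|\Gamma-B|\le C(\tau^{1-\mu}+\tau^{1/2})$. Since $B\sim\Gamma$ and $\lambda\le1/2$,
we may replace $\Gamma$ by $B$ in \eqref{first}.

It remains to prove \eqref{opt}. Its hypothesis implies $\mu<\lambda$, so the upper bound
follows from \eqref{first}. It also implies $\beta>1/3$, so Lemma \ref{lem_b0} gives
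$\Xi\sim t^{1+3\beta}\sim\tau^{2-\mu}$ for large $t$. Put
\[
\varphi=\G(1),\qquad\eta(t)=\frac{\Xi}{(1+H)^2}\sim\tau^{-\mu},\qquad
\tilde v(t,y)=(1+H)^{n/2}u(t,\sqrt{1+H}\,y).
\]
Then \eqref{second} says that $\tilde v=\alpha^*(\varphi-\eta\Delta^2\varphi)+o(\eta)$ in $L^2$.
If the lower bound failed, there would be $t_j\to\infty$ and parameters
$(\alpha_j,\theta_j,y_j)$ such that, with $\eta_j=\eta(t_j)$,
\begin{equation}\label{contra}
\alpha_j\G(\theta_j,\cdot-y_j)-\alpha^*\varphi=-\alpha^*\eta_j\Delta^2\varphi+o(\eta_j)
\qquad\text{in }L^2 .
\end{equation}
Along a subsequence the Fourier transforms converge almost everywhere. Taking moduli gives
$\theta_j\to1$ and $|\alpha_j|\to|\alpha^*|$. The sequence $(y_j)$ is bounded, since otherwise
a subsequence of the Gaussians would tend weakly to zero. Consequently
$\pi_j=(\alpha_j-\alpha^*,\theta_j-1,y_j)\to0$.

By Taylor's formula, the left-hand side of \eqref{contra} equals
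$\mathcal A\pi_j+O(|\pi_j|^2)$, where
\[
\mathcal A(\alpha,\theta,y)=\alpha\varphi+\alpha^*\theta\Delta\varphi-\alpha^*y\cdot\nabla\varphi .
\]
The linear map $\mathcal A$ is injective, so $|\pi_j|=O(\eta_j)$.
Dividing by $\eta_j$ and passing to the limit, we find that $\Delta^2\varphi$ lies in the
range of $\mathcal A$. On the Fourier side this would make $|\zeta|^4$ a polynomial of degree
at most two. This contradiction proves \eqref{opt}. \qed

\section{Estimates of the remainder terms}

\begin{proof}[Proof of Lemma \ref{lem_R1}]
We begin with $N(u)$. Since $(n-2)(p+1)\le2n$, Sobolev's inequality gives
$\|\langle y\rangle^mv\|_q\le CX$ for $2\le q\le p+1$. Together with $\|v\|_1\le CX$, this gives
$\|v\|_q\le CX$ for $1\le q\le p+1$. Changing variables, we obtain for $q\in\{p_F,p\}$
\begin{equation}\label{pow}
\tau^{1-a}\int\rho|u|^{q+1}dx\le C\tau^{-\frac n2(q-p_F)}X^{q+1},\qquad
\tau\int|u|^qdx\le C\tau^{-\frac n2(q-p_F)}X^q .
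\end{equation}
Since $\omega$ is bounded and nondecreasing, for every $\ell\in(0,1]$ we have
\[
|N(u)|\le\omega(\ell)|u|^{p_F}+C\ell^{-(p-p_F)}|u|^p .
\]
We choose $\ell=\tau^{-n/4}$. For $X\le1$, \eqref{pow} then yields
\begin{equation}\label{NL1}
g\|N(u)\|_1\le C\frac g\tau\Big(\omega(\tau^{-n/4})+\tau^{-\frac n4(p-p_F)}\Big)X^{p_F}.
\end{equation}
As $g\,dt=d\tau$, the coefficient of $X^{p_F}$ is integrable by the Dini condition.

Next, $|\cN(u)|+|uN(u)|\le C(|u|^{p_F+1}+|u|^{p+1})$, so \eqref{pow} gives
$|V|\le CX^{2+2/n}$. If $N$ is tame, it maps $H^{1,m}$ continuously into $H^{0,m}$.
This justifies the chain rule and the integration by parts in
\[
\int N(u)\,\cT u\,dx=\delta\tau\frac d{dt}\int\rho\,\cN(u)\,dx
+\delta\tau\int(g\Delta\rho-\rho_t)\cN(u)\,dx+g\int\rho\,uN(u)\,dx .
\]
By \eqref{rho}, $\tau|g\Delta\rho-\rho_t|\le C_0g\rho$. Hence, by \eqref{pow},
\[
\Big|2\tau^{-a}\int N(u)\,\cT u\,dx-V'\Big|\le C\frac g\tau X^{2+2/n}.
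\]

We turn to $F$. If $M\ne0$, then $n=1$ and $\|u\|_\infty\le\tau^{-1/2}X\le1$. Therefore
\begin{equation}\label{Mest}
\tau\|M\|_\tau\le C\big(\tau^{-\frac{p_1-3}2}+\tau^{-\frac{p_2-1}2}\big)X^2
+C\tau^{1-\frac{p_3}2}X\|u_t\|_\tau\le C\tau^{-\sigma_0}X^2 .
\end{equation}
Thus $\tau\|F\|_\tau\le C\chi X$, where $\chi=\sqrt\tau\,|c|+\tau|d|+\tau^{-\sigma_0}$ and the
last summand is omitted if $M=0$. It follows that $g\|F\|_1\le C(g\chi/\tau)X$.
By \eqref{rho} and Young's inequality,
\begin{align*}
2\tau^{-a}\Big|\int F\,\cT u\,dx\Big|
&\le2\delta\tau\|F\|_\tau\|u_t\|_\tau+Cg\|F\|_\tau X\\
&\le\frac\delta2\tau b\|u_t\|_\tau^2+C\Big(\frac{\chi^2}{b\tau}+\frac{g\chi}\tau\Big)X^2 .
\end{align*}
The last bracket is integrable by Assumptions (iii) and (v). We take for $\Lambda$ a large
multiple of the sum of this bracket and the coefficient in \eqref{NL1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_R2}]
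By \eqref{sizes} and $X\le C\ep$, we have $[c\cdot\nabla u+du]\le C\ep\tau^{-\sigma}$.
Since $\omega=0$ and $L^{(p+1)/p}\subset H^{-1}$,
\[
[N(u)]\le C\tau^{-\frac n2(p-p_F)}\|\langle y\rangle^mv\|_{p+1}^p\le C\ep\tau^{-\sigma}.
\]
If $M\ne0$, then $n=1$, so $N$ is tame and both estimates of \eqref{ap} are available.
In the middle expression of \eqref{Mest}, the terms with $p_1$ and $p_2$ are at most
$C\ep\tau^{-\sigma}$. For the term with $p_3$ we use $g/b\sim(1+t)^{2\beta}$ to get
\[
\int_{J_j}\tau^{2-p_3}\|u_t\|_\tau^2\,\frac g\tau\,dt
\le C\sup_{J_j}\big(\tau^{-p_3}(1+t)^{2\beta}\big)\int_{J_j}\tau b\|u_t\|_\tau^2\,dt
\le C\ep^22^{-2\sigma j}.
\]

Finally we compute $\cL U$, writing $\G$ for $\G(1+H)$. By \eqref{ode},
\[
\cL\G=(h'+bh-1)\Delta\G+h^2\Delta^2\G=h^2\Delta^2\G,
\]
and consequently
\[
\cL U=(h^2-\Xi''-b\Xi')\Delta^2\G-2\Xi'h\Delta^3\G-\Xi h^2\Delta^4\G
=-2\Xi'h\Delta^3\G-\Xi h^2\Delta^4\G .
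\]
By \eqref{sizes} and $g^2\le C\tau^{1-\mu}$, we have $\Xi'h\le C\tau^{2-2\mu}$,
$\Xi h^2\le C\tau^{3-2\mu}$ and $\|\Delta^l\G\|_\tau\le C\tau^{-l}$ for $l=3,4$.
Hence $[\cL U]\le C\tau^{-2\mu}\le C\tau^{-\sigma}$.
Since $|\alpha^*|\le C\ep$ and $\int_{J_j}(g/\tau)\,dt=\log2$, the lemma follows.
\end{proof}

\end{document}
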